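# Exact selection of the plaquette distortion in layered quantum antiferromagnets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal static distortion of the square-lattice Heisenberg antiferromagnet without expanding in its amplitude. For any decreasing, log-convex exchange law, the plaquette pattern minimizes the magnetic free energy among all ionic displacements of given maximal amplitude. This holds for every spin and temperature. For spin 1/2 and dimerization $\delta$, each misaligned pair of dimerized chains costs at least $c\delta^3$ per unit length, so stair and meander patterns lie strictly higher in the thermodynamic limit. Arbitrary patterns with equally many strong and weak bonds reduce to six periodic ones, which we compare at strong dimerization and at high temperature. Using the recent proof of Néel order for spin 1/2, we show that this order survives weak plaquette dimerization together with Einstein phonons. Finally, no phonon is softened more by the spins than the longitudinal $(\pi,0)$ mode.

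## I. Introduction

Superexchange depends steeply on the distance between magnetic ions, so an antiferromagnet can gain energy by distorting its lattice. A chain does so by alternating its bonds. In a layer the alternations of different chains can be combined in many ways, and the best combination has been disputed.

Tang and Hirsch [1] favoured plaquettes on the basis of a $4\times4$ cluster, whereas Sirker, Klümper and Hamacher [2] favoured stairs. Aits, Löw, Klümper and Weber [3] compared plaquette, stair and meander patterns by quantum Monte Carlo and found the plaquette lowest. They extended this numerically to all patterns with equally many strong and weak bonds, to second order in the dimerization. They also found evidence that Néel order survives spin-lattice coupling, and that phonons soften most near $(\pi,0)$.

The rigorous results rest on reflection positivity [4,5]. Lieb and Nachtergaele [6] proved that independent bond variables with a local elastic energy admit a minimizer of period two. Zhang and Paul [7] recently proved monotonicity of the bond structure factor of the undistorted magnet, which excludes spontaneous staggered valence-bond order. In a different problem, that of one electron in a deformed lattice, Baker, Loss and Stolz [8] found the same optimal clusters as we do.

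We go beyond this work in two main ways.

1. We optimize over actual ionic displacements, for which the bonds are not independent (Theorem 1).
2. We prove an extensive gap between the plaquette and its competitors (Theorem 2). The method of Ref. [6] gives only the non-strict inequality. Strict defect costs have been obtained when the reflected configurations are exactly solvable [9], which is not the case here. Our new step is to move part of an interaction across the reflection plane before reflecting.

One case of the problem posed in Ref. [3] remains open. If collinear strong bonds may touch, patterns of macroscopic homogeneous strain also compete. We exclude them at high temperature, and at $T=0$ for $\delta\ge7/9$, but not in the remaining range.

Section II treats static distortions and then magnetic order with Einstein phonons. Section III concerns the stability of the lattice.

## II. Static distortions and Einstein phonons

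### A. A local lower bound for the free energy

We consider spins $S$ on a periodic lattice of $N=L^2$ sites $i=(x,y)$, with even $L\ge6$ and

$$H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j . \tag{1}$$

The free energy is $F=-T\ln{\rm Tr}\,e^{-H/T}$. Inequalities for ground-state energies follow as $T\to0$. Constants $c,C$ never depend on $L$.

Let $f(w_1,w_2;w_3,w_4)$ be the free energy per site of the following periodic pattern. The horizontal couplings alternate between $w_1$ and $w_2$ along $x$ and do not depend on $y$. The vertical couplings alternate between $w_3$ and $w_4$ along $y$ and do not depend on $x$. The plaquette pattern has $w_1=w_3$ and $w_2=w_4$.

We need the chessboard estimate [5] in a form that allows different Hilbert spaces. A *block* $B$ consists of a Hamiltonian and two families of Hermitian matrices, the left ports $\ell_c$ and the right ports $r_c$. A ring of blocks has the Hamiltonian

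$$H=\sum_{x=1}^L H_x-\sum_{x=1}^L\sum_c r_{x,c}\,\ell_{x+1,c}.$$

The mirror block $\bar B$ is obtained by complex conjugating all matrices and exchanging left and right.

**Lemma 1.** We have

$$F(B_1,\dots,B_L)\ge\frac1L\sum_xF(B_x,\bar B_x,\dots,B_x,\bar B_x).$$

Moreover, the free energy per block of $(B,\bar B,\dots,B,\bar B)$ is nondecreasing in the even length of the ring.

*Proof.* Put $\tau=1/(MT)$ and adjoin an index $0$ to the port labels. Define

$$k_x(0,0)=1-\tau H_x,\qquad k_x(c,0)=\sqrt\tau\,\ell_{x,c},\qquad k_x(0,c)=\sqrt\tau\,r_{x,c},$$

with all other entries zero. Then $\sum_{c_1,\dots,c_L}\bigotimes_xk_x(c_{x-1},c_x)=1-\tau H+O(\tau^2)$. Hence

$${\rm Tr}\,e^{-H/T}=\lim_{M\to\infty}{\rm tr}(\mathcal T_1\cdots\mathcal T_L),\qquad \mathcal T_x(\mathbf c,\mathbf c')={\rm Tr}\prod_{m=1}^Mk_x(c_m,c'_m).$$

The mirror block has the matrix $\mathcal T_x^\dagger$. The first claim is therefore Hölder's inequality for the norm $\|\mathcal T\|_L=[{\rm tr}(\mathcal T\mathcal T^\dagger)^{L/2}]^{1/L}$. The second holds because this norm is nonincreasing in $L$. ∎

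**Lemma 2.** Assign weights $w_{ij},w_{ji}\ge0$ to the two ends of each bond so that $J_{ij}^2\le w_{ij}w_{ji}$. Let $w_i$ list the left, right, lower and upper weights at site $i$. Then

$$F\ge\sum_if(w_i). \tag{2}$$

*Proof.* Take the columns as blocks. For each horizontal bond choose $v,v'\in\mathbb R^2$ with $|v|^2=w_{ij}$, $|v'|^2=w_{ji}$ and $v\cdot v'=J_{ij}$. The ports $r=v_kS_i^\alpha$ and $\ell=-v'_kS_j^\alpha$ reproduce this bond.

The matrices $\tilde{\mathbf S}=-\bar{\mathbf S}$ are again spin operators. Thus the ring built from column $x$ and its mirror image is a Heisenberg model. Every column has the vertical couplings of column $x$. In row $y$ the horizontal couplings alternate between the left and right weights of $(x,y)$. Applying the same argument to the rows of this model gives (2). ∎

Applied to a periodic pattern, (2) shows that $f$ is nonincreasing in each nonnegative argument. For positive arguments it is strictly decreasing, because it is analytic and tends to $-\infty$ in each argument. At $T=0$ analyticity follows from uniqueness of the ground state [10].

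The function $f$ is also concave, and symmetric under $w_1\leftrightarrow w_2$. For $J_+\ge J_-\ge0$ it follows that

$$0\le w_1,w_2\le J_+,\quad w_1+w_2\le J_++J_-\quad\Longrightarrow\quad f(w_1,w_2;\cdot)\ge f(J_+,J_-;\cdot). \tag{3}$$

To see this, raise the weights within $[0,J_+]$ until their sum is $J_++J_-$. The result is a convex combination of $(J_+,J_-)$ and $(J_-,J_+)$. The same holds for $w_3,w_4$.

### B. The optimal displacement pattern

Place the ions at $\mathbf r_i=a(x,y,0)+\mathbf u_i$ and let $J_{ij}=J(|\mathbf r_i-\mathbf r_j|)$. We assume that $J(r)$ is positive and nonincreasing, and that $\ln J$ is convex. Exponentials and inverse powers both qualify.

**Theorem 1.** Let $0<\rho<a/2$. For every $S$ and $T\ge0$, the minimum of $F$ over all displacements with $|u_i^x|,|u_i^y|\le\rho$ is attained by the plaquette pattern

$$\mathbf u_{(x,y)}=\rho\,\big((-1)^x,(-1)^y,0\big).$$

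If $J$ is strictly decreasing and $\ln J$ is strictly convex, there are no other minimizers, apart from lattice translates and rigid shifts perpendicular to the layer.

*Proof.* If $j$ is the right neighbour of $i$, then $|\mathbf r_j-\mathbf r_i|\ge a+u_j^x-u_i^x$. Therefore

$$J_{ij}^2\le J(a+u_j^x-u_i^x)^2\le J(a-2u_i^x)\,J(a+2u_j^x). \tag{4}$$

Vertical bonds are analogous. Lemma 2 now gives

$$F\ge\sum_i\varphi(\mathbf u_i), \tag{5}$$

$$\varphi(\mathbf u)=f\big(J(a+2u^x),J(a-2u^x);J(a+2u^y),J(a-2u^y)\big).$$

Here $N\varphi(\mathbf u)$ is exactly the free energy of the displacement field

$$\mathbf u_{(x,y)}=\big((-1)^xu^x,(-1)^yu^y,0\big). \tag{6}$$

Since $J$ is convex, $J(a+2u)+J(a-2u)$ is nondecreasing in $|u|$. Using (3) with $J_\pm=J(a\mp2\rho)$, we get $\varphi(\mathbf u_i)\ge\varphi(\rho,\rho)$. This proves optimality.

Under the strict assumptions, strict monotonicity of $f$ shows that a minimizer has $|u_i^x|=|u_i^y|=\rho$. It must also saturate (4) on every bond, since otherwise one weight could be lowered in (2). Equality in the first step of (4) means that neighbours have equal transverse displacements. Equality in the second means that they have opposite longitudinal displacements. These conditions force the plaquette pattern. ∎

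### C. The cost of stair and meander dimerization

We now turn to the model of Ref. [3]. In units of the mean coupling, the horizontal and vertical bonds are $1+\delta A_{xy}$ and $1+\delta B_{xy}$, with $A_{xy},B_{xy}=\pm1$. We call a pattern a *chain dimerization* if

$$A_{xy}=(-1)^xs_y,\qquad B_{xy}=(-1)^ys'_x,\qquad s_y,s'_x=\pm1 .$$

Let $n$ count the *walls*, that is, the $y$ with $s_y\ne s_{y+1}$ and the $x$ with $s'_x\ne s'_{x+1}$. Plaquette, meander and stair have $n=0$, $L$ and $2L$. Write $F_P=Nf_P$ for the free energy of the plaquette pattern. Lemma 2 gives $F\ge F_P$ for all $4^L$ chain dimerizations. The next theorem makes this strict.

**Theorem 2.** Let $S=1/2$, $\delta_1<1$ and $0<T_1<\infty$. There is $c>0$ such that, for $0<\delta\le\delta_1$ and $0\le T\le T_1$, every chain dimerization satisfies

$$F\ge F_P+c\,\delta^3\,nL. \tag{7}$$

At a wall we will generate part of the dimerization of one column by auxiliary two-level systems that belong to the other column. After reflection they act on a copy of their own column, whose dimerization is opposite, and weaken it. We first bound the energy lost by this weakening, and then the error made by the auxiliary systems.

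**Lemma 3.** Let $\psi(\gamma)=f(1+\delta,1-\delta;1+\gamma,1-\gamma)$. Under the assumptions of Theorem 2, there is $c_1>0$ such that $\psi(0)-\psi(\gamma)\ge c_1\gamma^2$ for $0\le\gamma\le1$.

*Proof.* Write the Hamiltonian as $H_0+\gamma(Y_e-Y_o)$, where $Y_e$ and $Y_o$ are the sums of $\mathbf S_i\cdot\mathbf S_j$ over even and odd vertical bonds. Let $\langle\cdot\rangle$ be the Gibbs state of $H_0$.

Conjugate the Hamiltonian with the unitary $e^{\theta G}$, where $G=[Y_e,Y_o]$. Since $\langle[G,H_0]\rangle=\langle Y_e-Y_o\rangle=0$, the variational principle gives

$$N\psi(\gamma)\le N\psi(0)-\gamma\theta D+CN\theta^2, \tag{8}$$

$$D=\big\langle[Y_e,[Y_e,Y_o]]+[Y_o,[Y_o,Y_e]]\big\rangle .$$

Each vertical bond contributes one term to $D$. Label four consecutive sites of a column $1,2,3,4$ and put $h=\mathbf S_1\cdot\mathbf S_2+\mathbf S_3\cdot\mathbf S_4$. For spin 1/2 we have $[h,\mathbf S_2]=-i\,\mathbf S_1\times\mathbf S_2$ and $[h,[h,\mathbf S_2]]=(\mathbf S_2-\mathbf S_1)/2$. Consequently

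$$[h,[h,\mathbf S_2\cdot\mathbf S_3]]=\mathbf S_2\cdot\mathbf S_3-\tfrac12(\mathbf S_1\cdot\mathbf S_3+\mathbf S_2\cdot\mathbf S_4)-2(\mathbf S_1\times\mathbf S_2)\cdot(\mathbf S_4\times\mathbf S_3). \tag{9}$$

The last scalar product pairs an operator with its mirror image. Its expectation is nonnegative by reflection positivity [4,5].

For the other terms we use the loop representation [11]. It consists of Poisson events of rate $J_{ij}/2$ on each bond in imaginary time, reweighted by a factor $2$ per loop. The correlation $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ equals $\frac34(-1)^{|i-j|}$ times the probability that $i$ and $j$ lie on one loop at time zero. In particular, $\langle\mathbf S_1\cdot\mathbf S_3\rangle$ and $\langle\mathbf S_2\cdot\mathbf S_4\rangle$ are nonnegative.

Adding an event changes the number of loops by one, so all conditional rates lie between $J_{ij}/4$ and $J_{ij}$. Put $\tau=\min(1,1/T_1)$. Sites 2 and 3 share a loop if, during $(0,\tau)$, their bond has an event and the six adjacent bonds have none. Those six couplings sum to 6. Thus

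$$-\langle\mathbf S_2\cdot\mathbf S_3\rangle\ge p_0:=\tfrac34e^{-6\tau}(1-e^{-\tau/4}).$$

It follows that $D\le-Np_0$. Choosing $\theta=-\gamma p_0/(2C)$ in (8) proves the lemma. ∎

The next lemma is a free-energy version of the mediator construction of Hamiltonian complexity theory [12]. Consider $m$ two-level systems with occupation numbers $\hat n_\mu$, flip operators $\sigma_\mu=\sigma_\mu^++\sigma_\mu^-$, and $\hat n=\sum_\mu\hat n_\mu$. Let

$$\hat H=H_s+\lambda^{-2}\hat n+\lambda\sum_\mu\sigma_\mu Q_\mu+\lambda^2\sum_{\mu<\nu}k_{\mu\nu}\sigma_\mu\sigma_\nu . \tag{10}$$

Here $H_s$ has the form (1), and each $Q_\mu$ is a Hermitian operator on two spins. The couplings in $H_s$, the norms $\|Q_\mu\|$ and the real numbers $k_{\mu\nu}$ are bounded. Each spin and each mediator occurs in a bounded number of terms.

**Lemma 4.** For sufficiently small $\lambda$ and $T\le T_1$,

$$\Big|F(\hat H)-F\Big(H_s-\lambda^4\sum_\mu Q_\mu^2\Big)\Big|\le Cm\lambda^6 .$$

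*Proof.* Split the last two sums in (10) as $V_0+V$, where $V=\sum_{k=1,2}(V_k+V_k^\dagger)$ and $V_k$ raises $\hat n$ by $k$. The number-conserving part obeys $\pm V_0\le C\hat n$.

Set $G=\lambda^2\sum_{k=1,2}(V_k-V_k^\dagger)/k$. Then $[G,\lambda^{-2}\hat n]=-V$, and $G$ is a sum of $O(m)$ local terms of norm $O(\lambda^3)$. Taylor's formula gives

$$e^G\hat He^{-G}=H_s+\lambda^{-2}\hat n+V_0+W+R,\qquad W=\tfrac12[G,V]+[G,H_s+V_0].$$

By locality, the remainder satisfies

$$\|R\|\le\|[G,[G,V]]\|+\|[G,[G,H_s+V_0]]\|\le Cm\lambda^6 .$$

The operator $W$ is a sum of $O(m)$ local Hermitian terms $W_j$ of norm $O(\lambda^3)$. Let $P_j$ project on the vacuum of the mediators that occur in $W_j$. Let $W_j^0$ be the vacuum expectation of $W_j$, which is an operator on the spins. Because $P_j(W_j-W_j^0)P_j=0$, every unit vector $v$ satisfies

$$|\langle v,(W_j-W_j^0)v\rangle|\le4\|W_j\|\,\|(1-P_j)v\|\le4\|W_j\|^2+\langle v,(1-P_j)v\rangle .$$

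Also $\sum_j(1-P_j)\le C\hat n$. The commutator $[G,H_s+V_0]$ has zero vacuum expectation, so

$$\sum_jW_j^0=-\lambda^4\sum_\mu Q_\mu^2-\tfrac12\lambda^6\sum_{\mu<\nu}k_{\mu\nu}^2 .$$

Thus $e^G\hat He^{-G}$ lies between the two operators

$$H_s-\lambda^4\sum_\mu Q_\mu^2+(\lambda^{-2}\pm C)\,\hat n\pm Cm\lambda^6 .$$

The free energy is monotone under operator inequalities. The decoupled mediators contribute at most $mTe^{-(\lambda^{-2}-C)/T}=O(m\lambda^6)$ in absolute value. ∎

*Proof of Theorem 2.* By symmetry we may assume that $n'\ge n/2$ walls lie between columns. Put $\kappa=2\lambda^4$.

*Step 1: insert mediators.* At a wall between columns $x$ and $x+1$, call their spins $\mathbf S_y$ and $\mathbf S'_y$, and put $\eta_y=B_{x+1,y}=-B_{xy}$. Reduce the vertical dimerization of column $x+1$ from $\delta$ to $\delta-\kappa$. For each $y$ and each spin component $\alpha$, add a mediator coupled to

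$$Q_{y\alpha}=S_y'^\alpha-\eta_yS_{y+1}'^\alpha ,$$

with no couplings between mediators. Since

$$-\lambda^4\sum_\alpha Q_{y\alpha}^2=\kappa\eta_y\,\mathbf S'_y\cdot\mathbf S'_{y+1}-\tfrac32\lambda^4, \tag{11}$$

the mediators restore the dimerization that was removed. Do this at all $n'$ walls. By Lemma 4, the enlarged system has free energy

$$\hat F=F-\tfrac32\lambda^4n'L+O(n'L\lambda^6). \tag{12}$$

*Step 2: reflect.* Assign the mediators of each wall to the block of column $x$. Let $K_y\ge1-\delta_1$ be the horizontal couplings across the wall. The interaction across the wall is reproduced by the ports

$$r_{y\alpha}=\sqrt{K_y}\,S_y^\alpha+\frac{\lambda\,\xi_{y\alpha}}{\sqrt{K_y}},\qquad \ell_{y\alpha}=-\sqrt{K_y}\,S_y'^\alpha,\qquad \xi_{y\alpha}=\sigma_{y\alpha}-\eta_{y-1}\sigma_{y-1,\alpha}.$$

Apply Lemma 1. Through these right ports, block $x$ couples to its mirror image by

$$-\sum_{y,\alpha} r_{y\alpha}\bar r_{y\alpha}=\sum_{y,\alpha}\Big[K_yS_y^\alpha\tilde S_y^\alpha+\lambda\xi_{y\alpha}\tilde S_y^\alpha-\lambda S_y^\alpha\tilde\xi_{y\alpha}-\frac{\lambda^2}{K_y}\xi_{y\alpha}\tilde\xi_{y\alpha}\Big].$$

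The reflected ring therefore has the form (10), with $3L^2$ mediators.

*Step 3: remove the mediators.* By Lemma 4, each column of this ring acquires the terms (11). Because $\eta_y=-B_{xy}$, they now *reduce* its dimerization by $\kappa$. If column $x$ also has a wall on its left, the reduction made there in Step 1 is no longer compensated.

The effective vertical dimerization in ring $x$ is thus $\delta-\kappa d_x$, where $d_x\in\{0,1,2\}$ counts the walls adjacent to column $x$. Every row still alternates between $1\pm\delta$, so Lemma 2 bounds the effective spin model below by $N\psi(\delta-\kappa d_x)$. The constants in (11), averaged over the $L$ rings, equal the constant in (12). Hence

$$F\ge L\sum_x\psi(\delta-\kappa d_x)-Cn'L\lambda^6 . \tag{13}$$

*Step 4: choose $\lambda$.* If $2\kappa\le\delta/2$, concavity and Lemma 3 give

$$\psi(\delta-\kappa d_x)-\psi(\delta)\ge\kappa d_x\,\frac{\psi(0)-\psi(\delta/2)}{\delta/2}\ge\tfrac12c_1\delta\kappa d_x .$$

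Since $\sum_xd_x=2n'$, Eq. (13) becomes

$$F-F_P\ge n'L\,(2c_1\delta\lambda^4-C\lambda^6).$$

Taking $\lambda^2=c_2\delta$ with a sufficiently small constant $c_2$ proves (7). ∎

We do not claim that the exponent 3 is optimal. The numerical results of Ref. [3] suggest that the true exponent is 2.

### D. Arbitrary patterns of strong and weak bonds

Call a pattern *balanced* if $\sum(A_{xy}+B_{xy})=0$. Let $\epsilon\in\{\pm1\}^4$ list the signs of the bonds at a site, and let $k(\epsilon)$ count its strong bonds. Put $f_\epsilon=f(1+\delta\epsilon_1,\dots,1+\delta\epsilon_4)$.

Up to symmetry there are six cases: $k=0,1,3,4$, two collinear strong bonds, and two perpendicular strong bonds. We call the last case a *corner*; it has $f_\epsilon=f_P$. Suppose that for some $\nu$

$$f_\epsilon+\nu\,(k(\epsilon)-2)>f_P\qquad\text{whenever $\epsilon$ is not a corner.} \tag{14}$$

A balanced pattern has $\sum_i(k_i-2)=0$. By Lemma 2 it then has $F>F_P$ unless every site is a corner. In that case it is a chain dimerization, and Theorem 2 applies.

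**Theorem 3.** For $S=1/2$, the plaquette is the unique minimizer among all balanced patterns, up to translation, in each of these cases:

(a) $T=0$ and $7/9\le\delta<1$.

(b) $T\ge T_0$ and $0<\delta<1$, where $T_0$ is independent of $\delta$ and $L$.

For $S\ge3/2$, sufficiently high $T$ and sufficiently large $L$, the plaquette is not a minimizer.

*Proof of (a).* Rescale the couplings to $1$ and $t=(1-\delta)/(1+\delta)\le1/8$. A product of plaquette singlets gives $f_P\le-1/2$.

By the second part of Lemma 1, the square lattice, the two-leg ladder and the chain are bounded below by the $4\times4$ torus, the cube and the six-site ring:

$$f(1,1;1,1)\ge-0.7018,\qquad f(1,1;1,0)\ge-0.6026,\qquad f(1,1;0,0)\ge-0.4672 .$$

The $4\times4$ energy per site is $-0.701780$ [13]. The ring has energy $-1-\sqrt{13}/2$. The ground state of the cube lies in the span of the three symmetric singlets with sublattice spins $2,1,0$. There $H$ is tridiagonal, with diagonal $(-\frac92,-\frac12,0)$ and off-diagonal $(\frac{\sqrt5}2,\sqrt2)$. Its energy is the lowest root of $E^3+5E^2-E-9$, which exceeds $-4.8208$.

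Concavity in $t$ now gives $f(1,1;t,t)\ge-0.4966$ and $f(1,1;1,t)\ge-0.6150$.

For $k=1$ we use Anderson's decomposition [14] of $H$ into half the sum of its five-site stars. The star $\mathbf S_0\cdot\mathbf S_1+t\,\mathbf S_0\cdot(\mathbf S_2+\mathbf S_3+\mathbf S_4)$ has lowest eigenvalue $-\frac14(1+t)-\frac12\sqrt{1-t+4t^2}$. Hence $f(1,t;t,t)\ge-0.3827$.

With $\nu=0.116$ the lower bounds are:

| $k$ | 0 | 1 | 2, collinear | 3 | 4 |
|---|---|---|---|---|---|
| $f_\epsilon$ | $-0.0878$ | $-0.3827$ | $-0.4966$ | $-0.6150$ | $-0.7018$ |
| $f_\epsilon+\nu(k-2)$ | $-0.3198$ | $-0.4987$ | $-0.4966$ | $-0.4990$ | $-0.4698$ |

All entries in the last row exceed $-1/2$, which proves (14).

*Proof of the remaining statements.* The high-temperature expansion of $f/T$ converges in a polydisc in the variables $w_k/T$, uniformly in $L$ [15]. Put $X=S(S+1)$.

Through fourth order, only two kinds of cluster involve different bonds. A square contributes $(X^4/27T^4)\prod J$ to $\ln Z$. Two adjacent bonds contribute $-X^3J^2J'^2/108T^4$, as follows from $\sum_\alpha S^\alpha S^\beta S^\alpha=(X-1)S^\beta$. Apart from functions of a single $w_k$, the expansion of $f$ to this order is therefore

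$$\frac{X^3}{108T^3}\Big[\sum_{k<l}w_k^2w_l^2-X(w_1^2+w_2^2)(w_3^2+w_4^2)\Big].$$

Insert $w_k=1+\delta\epsilon_k$, and put $p=(\epsilon_1+\epsilon_2)/2$ and $q=(\epsilon_3+\epsilon_4)/2$. By symmetry, the terms linear in $\epsilon$ are proportional to $k(\epsilon)-2$ at every order. For a suitable $\nu$ we obtain

$$f_\epsilon+\nu(k-2)-f_P=\frac{2X^3\delta^2}{27T^3}\big[p^2+q^2+2(1-X)pq\big]+O(\delta^2T^{-4}).$$

For $S=1/2$ the bracket is at least 1 unless $p=q=0$, which is the corner. This proves (b).

For $S\ge3/2$ the bracket is negative at $p=q=\pm1$. Make all bonds strong in one half of the torus and weak in the other. The interfaces cost only $O(L)$, so this balanced pattern beats the plaquette for large $L$. ∎

A result valid for all spins and temperatures, such as Theorem 1, must therefore exclude macroscopic strain.

### E. Néel order with dimerization and Einstein phonons

Let $S=1/2$, and let $H_P$ be the plaquette Hamiltonian with couplings $1\pm\delta$ and ground-state energy $E_P$. We add an Einstein phonon to each bond, with $g\ge0$:

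$$H=H_P+g\sum_{\langle ij\rangle}(b_{ij}+b_{ij}^\dagger)\,\mathbf S_i\cdot\mathbf S_j+\omega\sum_{\langle ij\rangle}b_{ij}^\dagger b_{ij}. \tag{15}$$

The order parameter is $M^2=N^{-2}\langle(\sum_i(-1)^{x+y}\mathbf S_i)^2\rangle$.

We use the computer-assisted theorem of Chadha et al. [16], in the form given by Mishra and Senthilkumar [17, Corollary 1.3]:

> Take any translation-invariant state that minimizes the energy density of the uniform spin-1/2 model on $\mathbb Z^2$. Average it over spin rotations, the point group and time reversal. Then the Fourier transform of $\langle S_0^zS_r^z\rangle$ has an atom of weight at least $0.00076$ at $(\pi,\pi)$.

Only the following theorem depends on these two preprints.

**Theorem 4.** There are $\varepsilon_0>0$ and $L_0$ such that every ground state of (15) has $M^2\ge0.002$ whenever $0\le\delta\le\varepsilon_0$, $g^2/\omega\le\varepsilon_0$ and $L\ge L_0$. There is no separate condition on $\omega$.

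*Proof.* Completing the square with half of the phonon energy, and comparing with the phonon vacuum, gives

$$\langle H_P\rangle-E_P+\frac\omega2\sum\langle b_{ij}^\dagger b_{ij}\rangle\le\frac{9Ng^2}{4\omega}. \tag{16}$$

Next we derive an infrared bound along the lines of Refs. [4,18]. Lemma 1 remains true when the bonds between blocks carry these phonons. To see this, truncate the oscillators at a finite occupation number. Since $b+b^\dagger$ has nonnegative matrix elements, tracing out the oscillators on a cut multiplies each index sequence $\mathbf c$ by a nonnegative weight. Absorb its square root into each of the two adjacent matrices $\mathcal T$. The truncation is removed at the end.

Put $\zeta_i=(-1)^{x+y}S_i^z$ and add $\sum J_{ij}[\frac12h_{ij}^2-h_{ij}(\zeta_i-\zeta_j)]$ to $H$, where $J_{ij}=1\pm\delta$. The static $zz$ part of a bond becomes

$$\tfrac12(r-\ell)^2-\tfrac12J_{ij}(\zeta_i^2+\zeta_j^2),\qquad r=\sqrt{J_{ij}}\,(\zeta_i-h_{ij}/2),\quad \ell=\sqrt{J_{ij}}\,(\zeta_j+h_{ij}/2).$$

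The field cancels from $r-\bar r$ and from $\ell-\bar\ell$. Applying Lemma 1 to columns and then to rows therefore returns (15). So the added terms cannot lower the ground-state energy $E_0$.

Choose $J_{ij}h_{ij}=\theta(\phi_i-\phi_j)$. For all real $\theta$ we then have

$$H-E_0-\theta\mathcal A+\theta^2\mathcal B\ge0,\qquad \mathcal A=\sum_{\langle ij\rangle}(\phi_i-\phi_j)(\zeta_i-\zeta_j),\quad \mathcal B=\sum_{\langle ij\rangle}\frac{(\phi_i-\phi_j)^2}{2(1-\delta)}.$$

Evaluate this in the vector $(1+s\mathcal A)|0\rangle$, where $|0\rangle$ is the ground state. Optimizing over $\theta$ and letting $s\to0$ gives

$$\langle\mathcal A^2\rangle^2\le\tfrac12\mathcal B\,\langle[\mathcal A,[H,\mathcal A]]\rangle .$$

Take for $\phi$ the cosine or sine wave with wave vector $\mathbf q\ne0$. Then $\mathcal A=e_{\mathbf q}\sum_i\phi_i\zeta_i$ and $\mathcal B\le CNe_{\mathbf q}$, where $e_{\mathbf q}=4-2\cos q_x-2\cos q_y$. By (16), $g\sum\langle b_{ij}^\dagger b_{ij}\rangle^{1/2}\le3Ng^2/\omega$, so the double commutator is at most $CNe_{\mathbf q}^2$. We conclude that

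$$\frac1N\Big\langle\Big|\sum_je^{i\mathbf q\cdot j}\zeta_j\Big|^2\Big\rangle\le\frac C{|\mathbf q|}, \tag{17}$$

uniformly for $\delta\le1/2$ and $g^2/\omega\le1$. The same bound holds for the other spin components.

If the theorem were false, there would be ground states with $M^2<0.002$ along a sequence with $\delta\to0$, $g^2/\omega\to0$ and $L\to\infty$. Average their spin states over translations and the symmetries listed above, and pass to a convergent subsequence. By (16) the limit minimizes the energy density of the uniform model.

By (17), the spectral weight in $0<|\mathbf q|<q_0$ is at most $Cq_0$ along the whole sequence. The atom of the limit state at the Néel wave vector therefore equals $\lim M^2/3\le0.002/3<0.00076$. This contradicts the quoted theorem. ∎

For small $\rho$, the optimal distortion of Theorem 1 thus coexists with Néel order.

## III. Structural instabilities

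We return to arbitrary spin and to in-plane displacements, and assume that $J(r)$ is twice continuously differentiable. In the adiabatic approximation the dynamical matrix is $G_0(\mathbf q)-\Gamma(\mathbf q)$. Here $G_0$ describes the bare lattice, and $-\Gamma$ is the Hessian of $F$ at $\mathbf u=0$. The matrix $\Gamma$ contains the dimer-correlation and magnetic-pressure effects discussed in Ref. [3], as well as the term proportional to $J''(a)$.

**Theorem 5.** At every $T\ge0$ and every $\mathbf q$, both eigenvalues of $\Gamma(\mathbf q)$ are at most $\Gamma^{xx}(\pi,0)$.

Suppose further that each ion moves in a continuous potential $U(\mathbf u)$ on $[-\rho,\rho]^2$ that is even in each component. Then $F+\sum_iU(\mathbf u_i)$ has a global minimizer of the form (6).

*Proof.* By (5), the function $F-\sum_i\varphi(\mathbf u_i)$ is nonnegative. It vanishes at $\mathbf u=0$, so its Hessian there is positive semidefinite.

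By symmetry the Hessian of $\varphi$ at zero is a multiple of the identity. The multiple is $-\Gamma^{xx}(\pi,0)$, because $N\varphi(u^x,0)$ is the free energy of the frozen longitudinal $(\pi,0)$ mode. This proves the first claim.

Equation (5) also gives $F+\sum_iU(\mathbf u_i)\ge N\min(\varphi+U)$. The pattern (6), built from a minimizer of $\varphi+U$, attains this bound. ∎

For dispersionless bare phonons, no mode becomes unstable before the longitudinal modes at $(\pi,0)$ and $(0,\pi)$. A superposition of these two modes is a global minimizer even if the transition is discontinuous. For dispersive phonons the first unstable mode depends on $G_0$ as well. Every $\mathbf q$ at which both eigenvalues of $G_0(\mathbf q)$ exceed $\Gamma^{xx}(\pi,0)$ is stable.

## IV. Summary

The plaquette is the optimal bounded displacement pattern of the square-lattice antiferromagnet for every amplitude, spin and temperature. For spin 1/2 it is separated from the stair and meander dimerizations by a positive free energy per site. This settles the disagreement between Refs. [1,3] and Ref. [2] in favour of the plaquette. The same inequality places the strongest magnetic phonon softening at $(\pi,0)$. Given Refs. [16,17], Néel order persists under weak plaquette dimerization and weak coupling to Einstein phonons of any frequency.

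Among all balanced patterns, we proved optimality for spin 1/2 at high temperature, and at $T=0$ for $\delta\ge7/9$. It fails at high temperature for $S\ge3/2$. In the remaining spin-1/2 range, it would suffice to verify the comparison (14) of six periodic patterns.
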